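\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}

\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\GG{\mathbb{G}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cV{\mathcal{V}}
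\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fM{\mathfrak{M}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Aff{\mathrm{Aff}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ld{\operatorname{ld}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Components and rationality]{On the components and the rationality of the space of genus zero stable log maps to spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the toroidal compactifications of spherical homogeneous spaces, wonderful ones included, whose spaces of genus zero stable log maps are all irreducible, and we prove that these spaces are then rational. For an arbitrary toroidal compactification we count the components, and we decide whether all of them are unirational.
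\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$. By the Lefschetz principle, the results hold over every algebraically closed field of characteristic zero.

\subsection{Stable log maps}

Let $G$ be a connected reductive group and $H\subset G$ a spherical subgroup. Let $X$ be a projective toroidal embedding of $G/H$, with the log structure defined by the boundary $X\smallsetminus G/H$. The main example is the wonderful compactification, which exists when $H$ is sober.

Fix discrete data $\Gamma=(g=0,n,\beta,\{c_i\}_{i=1}^n)$, where $\beta$ is a curve class and $c_i$ is the contact order at the $i$-th marking. We always assume that $\beta\neq0$ or $n\geq3$. The stable log maps to $X$ with these data form a proper Deligne--Mumford stack $\fM_\Gamma(X)$ \cite{GS,Chen,AC}. Birational properties of this stack refer to its coarse moduli space.

Each color of $G/H$ has one of Luna's types (a), (a$'$), (b). Chen and Zhu \cite[Theorem 1.1]{CZ} proved that a non-empty $\fM_\Gamma(X)$ is irreducible and unirational if $X$ is a wonderful compactification with only colors of type (b). They left the other types open.

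\subsection{Main result}

We find the exact range in which that conclusion holds, and in the whole range we replace unirationality by rationality.

Let $\Lambda$ be the weight lattice of $G/H$ and $N$ its dual. A color $D$ defines a vector $\rho(D)\in N$. Contact orders are the lattice points of the valuation cone $\cV\subset N_\QQ$. A simple root $\alpha$ has type (a$'$) when $2\alpha$ is a spherical root, and it then moves a single color $D_\alpha$.

\begin{definition}
A \emph{block} is a connected component of the Dynkin subdiagram formed by the simple roots of type (a$'$). A block $I$ is \emph{anchored} if $\la\rho(E),2\alpha\ra$ is odd for some $\alpha\in I$ and some color $E$ of type (a). It is \emph{symplectic} if it has Dynkin type $C_r$ with $r\geq1$, where $C_1=A_1$ and $C_2=B_2$.
\end{definition}

\begin{thm}\label{thm:main}
Let $X$ be a projective toroidal embedding of a spherical homogeneous space.
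\begin{enumerate}
\item If every block is anchored, and in particular if all colors have type (a) or (b), then every non-empty $\fM_\Gamma(X)$ is irreducible and rational.
\item If some block is not anchored, then $\fM_\Gamma(X)$ is disconnected for some $\Gamma$.
\item The components of $\fM_\Gamma(X)$ are unirational for all $\Gamma$ if and only if every symplectic block is anchored.
\end{enumerate}
\end{thm}

We deduce this from a statement about a fixed $\Gamma$. Put $k_D=\beta\cdot D$ and $k_\alpha=k_{D_\alpha}$. The \emph{core} $I^\natural$ of a block $I$ is the set of its long roots if $I$ has a double bond, and is $I$ otherwise. Thus $I$ is symplectic exactly when $|I^\natural|=1$. We call $I$ \emph{active} if $k_\alpha>0$ for some $\alpha\in I$. We call $I$ \emph{even} if it is active and not anchored, and $\la c_i,2\alpha\ra$ is even for all $i$ and all $\alpha\in I^\natural$. To an even block we attach a finite set $\Omega_I$ with an action of $N$.
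\begin{itemize}
\item If $I^\natural=\{\alpha\}$, then $\Omega_I=\{0,\dots,k_\alpha\}$. A vector $v$ acts by $j\mapsto k_\alpha-j$ if $\la v,2\alpha\ra$ is odd, and trivially otherwise.
\item If $|I^\natural|\geq2$, then $\Omega_I=\ZZ/2$, and $v$ acts by adding $\sum_{\alpha\in I^\natural}k_\alpha\la v,2\alpha\ra$.
\end{itemize}
For a $G$-stable Cartier divisor $\Delta$, let $\ell_\Delta(c)$ be its multiplicity along an arc of contact order $c$.

\begin{thm}\label{thm:fixed}
Let $X$ be as above, and fix $\Gamma$.
\begin{enumerate}
\item $\fM_\Gamma(X)$ is non-empty if and only if $k_D\geq0$ for all colors $D$, and $\beta\cdot\Delta=\sum_i\ell_\Delta(c_i)$ for all $G$-stable Cartier divisors $\Delta$.
\end{enumerate}
Suppose that it is non-empty.
\begin{enumerate}\setcounter{enumi}{1}
\item Its irreducible components are disjoint, and they are in bijection with the orbits of $N$ on $\prod_{I\text{ even}}\Omega_I$.
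\item If every active block is anchored, it is irreducible and rational.
\item If every active symplectic block is anchored, all of its components are unirational.
\item Let $I$ be a symplectic block that is not anchored, with $I^\natural=\{\alpha\}$. If at least ten of the integers $\la c_i,2\alpha\ra$ are odd, then no component is rationally connected.
\end{enumerate}
\end{thm}

Both irreducibility and unirationality fail already for a surface.

\begin{corollary}\label{cor:conic}
Let $X=(\PP^2,\text{a smooth conic})$. Consider maps of degree $d\geq1$ whose contact orders have sum $2d$, and let $m$ be the number of odd contact orders. Then $\fM_\Gamma(X)$ has $\lfloor d/2\rfloor+1$ components if $m=0$, and is irreducible otherwise. Its components are unirational if and only if $m\leq8$.
\end{corollary}

\begin{remark}
For flag varieties, irreducibility is due to Kim and Pandharipande \cite{KP} and to Thomsen \cite{Thomsen}, and rationality is proved in \cite{KP}. For toric targets see \cite{CS,Ran}. The existence of log rational curves under the type (b) hypothesis is treated in \cite{A1}. Under the same hypothesis, \cite{CZ} obtains rationality when all $k_D\leq1$. The theorem of \cite{CZ} also applies to classes with $k_D=0$ for all colors not of type (b), and Theorem \ref{thm:fixed}(3) contains that case.
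\end{remark}

\begin{remark}
The proofs in \cite{KP,CZ} degenerate a map by a torus action. We describe a general map by its poles and residues instead. For flag varieties such coordinates are familiar from monopoles and Zastava spaces \cite{FKMM}. Sakellaridis and Wang \cite{SW} study Zastava spaces of affine spherical varieties, mainly when all simple roots have type (a). The hyperelliptic Jacobians behind Corollary \ref{cor:conic} appear in the classical form of \cite[Chapter IIIa]{Mum}. A result related to Lemma \ref{lem:kummer} is the computation by Barros and Mullane \cite{BM} of the Kodaira dimension of the moduli of pointed hyperelliptic curves with ordered Weierstrass points. The use of loop groups in Section \ref{ss:unirational} follows an idea from the theory of principal bundles \cite{KNR}.
\end{remark}

\begin{remark}
When an active block is not anchored, we do not determine the birational type of $\fM_\Gamma(X)$ for each individual $\Gamma$. In particular we do not know whether the components in Theorem \ref{thm:fixed}(4) are always rational.
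\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:local} classifies the arcs that cross a color transversally. In Section \ref{sec:global} we use this to present an open part of $\fM_\Gamma(X)$ as an iterated affine bundle over an explicit space, in which each point on a color of type (a$'$) contributes a square root. Section \ref{sec:rational} counts the components and proves rationality. Section \ref{sec:unirational} treats unirationality.

\subsection{Notations}

Fix a Borel subgroup $B$ with unipotent radical $B_u$ and open orbit $X^\circ\subset G/H$. The colors are the closures in $X$ of the components of $G/H\smallsetminus X^\circ$. For $\chi\in\Lambda$, the rational function $f_\chi$ satisfies $f_\chi(bx)=\chi(b)^{-1}f_\chi(x)$, and its order along $D$ is $\la\rho(D),\chi\ra$. We write $T_X$ for the log tangent bundle, $O=\CC[[t]]$ and $F=\CC((t))$. At a point $q$ of a curve, the completed local ring is $O_q$ and its fraction field is $F_q$.

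Curve classes are numerical. Homology classes give the same spaces, because non-degenerate maps lift to a smooth toroidal resolution, whose second homology is dual to its Picard group.

\section{Arcs through a color}\label{sec:local}

\subsection{Local structure and types of colors}\label{ss:structure}

Let $P\supset B$ be the stabilizer of $X^\circ$, and let $U$ be its unipotent radical. Let $X_0$ be the complement of the colors in $X$. It meets every $G$-orbit. By the local structure theorem \cite[Theorem 29.1]{Timashev}, there are a Levi subgroup $L\subset P$ and a $P$-equivariant isomorphism
\[
X_0=U\times\overline A,\qquad X^\circ=U\times A.
\]
Here $\overline A$ is a toric variety whose fan has support $\cV$, and $L$ acts on it through a surjection onto its torus $A$. Fix a maximal torus $T\subset B\cap L$ and an origin $x_0\in A$. We normalize the $f_\chi$ to be the characters of $A$. For $v\in N$, define $t^v\in A(F)$ by $f_\chi(t^v)=t^{\la v,\chi\ra}$. The elements of $t^vA(O)$ are said to have \emph{order} $v$. They form one orbit of $T(O)$.

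An arc $(u,a)\in U(F)\times A(F)$ lies in $X_0(O)$ exactly when $u\in U(O)$ and the order of $a$ is in $\cV$. This order is then the contact order. It follows that the arcs in $(G/H)(F)$ of contact order $c$ form the single orbit $G(O)t^c$.

The colors are Cartier divisors. Together with the $G$-stable Cartier divisors they generate the Picard group \cite[Section 17]{Timashev}.

Let $\alpha$ be a simple root and $P_\alpha$ its minimal parabolic subgroup. Let $\varphi:P_\alpha\to\PGL_2$ be the action on $P_\alpha/B=\PP^1$, and let $K_\alpha$ be the image of the stabilizer of $x_0$. The colors \emph{moved} by $\alpha$ are the closures of the non-open $B$-orbits in the open set $X_\alpha=P_\alpha x_0$. We use the following facts of Luna \cite{Luna}; see \cite[Sections 2, 4, 6]{Knop} for proofs in this generality.

\begin{proposition}\label{prop:luna}
The simple roots of $L$ move no color. Every other simple root $\alpha$ has one of three types.
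\begin{itemize}
\item[(b)] $K_\alpha$ lies between a Borel subgroup and its unipotent radical. One color $D$ is moved, and $\rho(D)=\alpha^\vee|_\Lambda$.
\item[(a)] $K_\alpha$ is a maximal torus, and $\sigma_\alpha:=\alpha\in\Lambda$. Two colors $D^\pm$ are moved, with $\la\rho(D^\pm),\alpha\ra=1$ and $\rho(D^+)+\rho(D^-)=\alpha^\vee|_\Lambda$.
\item[(a$'$)] $K_\alpha$ is the normalizer of a maximal torus, $\sigma_\alpha:=2\alpha\in\Lambda$ and $\alpha\notin\Lambda$. One color $D_\alpha$ is moved, and $\rho(D_\alpha)=\frac12\alpha^\vee|_\Lambda$. No other root moves $D_\alpha$.
\end{itemize}
Each color is moved by some simple root, and all roots moving it have the same type. In types (a) and (a$'$), we have $\la v,\sigma_\alpha\ra\leq0$ if $v\in\cV$, or if $v=\rho(D)$ for a color $D$ not moved by $\alpha$.
\end{proposition}

\subsection{Anchored blocks}

\begin{lemma}\label{lem:anchor}
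Let $I$ be an anchored block. There is a subdiagram $J=\{\alpha_1,\dots,\alpha_m\}$ of type $C_m$, $m\geq2$, whose long root $\alpha_m$ has type (a), with $I=\{\alpha_1,\dots,\alpha_{m-1}\}$. The two colors $E^\pm$ moved by $\alpha_m$ are moved by no other root. They satisfy $\la\rho(E^\pm),2\alpha_{m-1}\ra=-1$, and $\la\rho(E^\pm),2\alpha\ra=0$ for all other roots $\alpha$ of type (a$'$).

A different anchored block, with diagram $J'$, lies in a different simple factor of $G$, and $\la\rho(E^\pm),\sigma_\alpha\ra=0$ for all $\alpha\in J'$.
\end{lemma}

\begin{proof}
Let $\gamma$ have type (a), with colors $E^\pm$, and let $\alpha$ have type (a$'$). The integers $\la\rho(E^\pm),2\alpha\ra$ are non-positive with sum $2\la\gamma^\vee,\alpha\ra$, so they vanish unless $\alpha$ and $\gamma$ are adjacent. In the adjacent case $\frac12\la\alpha^\vee,\gamma\ra=\la\rho(D_\alpha),\gamma\ra$ is an integer. Hence the bond is double, $\gamma$ is long, and the sum is $-2$. If one of the two integers is odd, both are therefore $-1$.

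A connected Dynkin diagram has at most one double bond, and is a chain if it has one. Apply the preceding paragraph to any root $\gamma$ that moves a color anchoring $I$. It shows that $\gamma=:\alpha_m$ is unique, and gives all assertions but the last. For the last, the two pairings are again non-positive with sum zero.
\end{proof}

\subsection{Transversal arcs}

For each color $D$, fix a simple root $\alpha$ moving it, and put $D^\circ=D\cap X_\alpha$. Choose a coordinate $y$ on $P_\alpha/B$ such that $B$ fixes $\infty$, the torus $T$ acts through $\alpha$, and $B_u$ acts by translations. Let $\Xi\subset\PP^1$ be the complement of the open $K_\alpha$-orbit. A point $gx_0\in X_\alpha$ determines the set $g\Xi$, and lies in $X^\circ$ exactly when $\infty\notin g\Xi$. We define a regular function $y_D$ on $X^\circ$.
\begin{itemize}
\item[(b)] The set $g\Xi$ is one point, and $y_D$ is its coordinate.
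\item[(a)] It is an ordered pair, and $y_D$ is the coordinate of the point that stays finite along $D^\circ$.
\item[(a$'$)] It is an unordered pair $\{y_1,y_2\}$, and $y_D=y_1+y_2$. We scale $y$ so that the eigenfunction $(y_1-y_2)^2$ equals $f_{-2\alpha}$.
\end{itemize}
The equivariant map $\pi:X_\alpha\to\PGL_2/K_\alpha$ is smooth. Hence $y_D$ has a simple pole along $D^\circ$ in types (b) and (a$'$).

A \emph{transversal arc} is a point $\gamma\in X_\alpha(O)$ that meets $D^\circ$ with multiplicity one. Let $a(\gamma)\in A(F)$ be its projection to $A$, and let $r(\gamma)\in t^{-1}O/O$ be the polar part of $y_D\circ\gamma$. The pair $(a,r)=(a(\gamma),r(\gamma))$ is \emph{compatible}, meaning that $a$ has order $\rho(D)$ and
\begin{equation}\label{eq:compatible}
\begin{cases}
r\neq0&\text{in type (b)},\\
r=0&\text{in type (a)},\\
r^2=f_{-2\alpha}(a)\ \text{ in }t^{-2}O/t^{-1}O&\text{in type (a$'$)}.
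\end{cases}
\end{equation}
The last relation holds because $y_1y_2$ has at most a simple pole.

\begin{lemma}\label{lem:arc}
The transversal arcs with a given compatible pair $(a,r)$ form exactly one orbit of $B_u(O)$. The group generated by $B(O)$ and the substitutions $t\mapsto ct$, $c\in\CC^*$, is transitive on all transversal arcs.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ and $\gamma'$ have the same pair. Then $\gamma'=u\gamma$ with $u\in U(F)$, and $\varphi(u)$ is the translation by some $w\in F$. The difference $y_D\circ\gamma'-y_D\circ\gamma$ is $w$ or $2w$, so $w\in O$. After moving $\gamma'$ by an $O$-point of the root subgroup of $\alpha$, we may assume that $\pi\gamma=\pi\gamma'$.

Write $P_\alpha=R_\alpha L_\alpha$, where $R_\alpha\subset B_u$ is the unipotent radical and $L_\alpha\supset T$ is the Levi subgroup. The fibers of $\pi$ are the orbits of $\ker\varphi=Z(L_\alpha)R_\alpha$. By smoothness and Hensel's lemma,
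\[
\gamma'=su_1\gamma,\qquad\gamma=u_2lx_0,
\]
with $s\in Z(L_\alpha)(O)$, $u_1,u_2\in R_\alpha(O)$ and $l\in L_\alpha(O)$. Since $s\in T(O)$ and $a(\gamma)=a(\gamma')$, the element $s$ fixes $x_0$. It also commutes with $l$. Therefore
\[
\gamma'=(su_1u_2s^{-1})\,lx_0=(su_1u_2s^{-1})u_2^{-1}\gamma\in B_u(O)\gamma.
\]
Conversely, $B_u(O)$ does not change the pair of an arc.

It remains to show that $T(O)$ and the substitutions are transitive on compatible pairs. We may take $a=t^{\rho(D)}$, which settles type (a). In type (a$'$) we have $2\alpha\in\Lambda$ and $\alpha\notin\Lambda$, so some $s\in T$ fixes $x_0$ and has $\alpha(s)=-1$. It exchanges the two possible values of $r$. In type (b), the substitution $t\mapsto ct$ gives the pair $((ct)^{\rho(D)},c^{-1}r)$, and then $\alpha^\vee(c)$ gives $(t^{\rho(D)},cr)$.
\end{proof}

\section{Non-degenerate stable log maps}\label{sec:global}

\subsection{Polar data}\label{ss:polar}

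The bundle $T_X$ is generated by the Lie algebra of $G$ \cite[Section 5]{A1}. Hence $H^1(f^*T_X)=0$ for all genus zero stable log maps $f$, and $\fM_\Gamma(X)$ is log smooth. In particular it is normal, of pure dimension $\dim X+n-3+c_1(T_X)\cdot\beta$, and the non-degenerate maps are dense in it. These are the maps from a smooth curve that send all unmarked points to $G/H$ and have contact order $c_i$ at the marking $p_i$.

\begin{notation}
Let $\cY\subset\fM_\Gamma(X)$ be the open substack of non-degenerate maps $f:C\to X$ such that $f(p_i)\in X_0$ for all $i$, and $f$ meets each color $D$ only in $D^\circ$, and transversally. We put $x_D=f^*D$.
\end{notation}

The complement of $X^\circ\cup\bigcup D^\circ$ in $G/H$ has codimension at least two, and $X_0$ meets every orbit. By Kleiman's theorem, a general $G$-translate of any non-degenerate map lies in $\cY$. As in \cite[Section 4.1]{CZ}, it follows that $\cY$ is dense.

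We call the markings and the points of the $x_D$ \emph{special}. A special point $q$ has a vector $v_q\in N$, equal to $c_i$ if $q=p_i$ and to $\rho(D)$ if $q\in x_D$. The divisor of $f_\chi\circ f$ is $\sum\la v_q,\chi\ra q$. It has degree zero, so
\begin{equation}\label{eq:balance}
\sum_Dk_D\,\rho(D)+\sum_ic_i=0.
\end{equation}

\begin{construction}
Let $k_D\geq0$ and $c_i\in\cV\cap N$ satisfy \eqref{eq:balance}. Let $\cB$ be the Artin stack of smooth genus zero curves $C$ with markings $p_i$ and reduced divisors $x_D$ of degree $k_D$, all pairwise disjoint. Let $\cZ\to\cB$ classify in addition
\begin{enumerate}
\item a rational map $a:C\dashrightarrow A$ of order $v_q$ at each special point $q$, and regular elsewhere;
\item sections $r_D$ of $\cO_C(x_D)|_{x_D}$ that satisfy \eqref{eq:compatible} at each point.
\end{enumerate}
The choices in (1) form an $A$-torsor, so $\cZ$ is smooth and surjective over $\cB$, and has pure dimension. We define $\Phi:\cY\to\cZ$ by writing $f=(u,a)$ in $U\times A$ and taking the polar part of $y_D\circ f$ along $x_D$.
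\end{construction}

By the description of the Picard group, the $k_D$ and $c_i$ determine the class of a non-degenerate map. So $\cY$ makes sense for any solution of \eqref{eq:balance} that is non-zero or has $n\geq3$.

\subsection{Reconstruction of the map}

\begin{definition}
A dominant rational map of integral Artin stacks is a \emph{tower} if, on dense open substacks, it is a composition of open immersions and torsors under vector bundles.
\end{definition}

For example, torsors under split tori are towers.

\begin{proposition}\label{prop:structure}
The morphism $\Phi$ is surjective and induces a bijection on irreducible components. On each component it is a tower of relative dimension at least $\dim U$. If $P=B$, then $U$ acts simply transitively on its fibers.
\end{proposition}

\begin{proof}
Write $\cY=[Y/\PGL_2]$ and $\cZ=[Z/\PGL_2]$ by parametrizing the curve. Fix $z=(p,x,a,r)\in Z$. For $q\in x_D$, let $\Upsilon_q\subset U(F_q)$ be the set of $u$ such that $(u,a)$ is a transversal arc through $D$ with the polar part given by $r_D$. For all other $q\in\PP^1$, let $\Upsilon_q=U(O_q)$. By Section \ref{ss:structure},
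\[
\Phi^{-1}(z)=\{u\in U(\CC(t))\mid u\in\Upsilon_q\text{ for all }q\}.
\]
The group $B_u=U\rtimes(B_u\cap L)$ acts on $U$ by left translation and conjugation. By Lemma \ref{lem:arc}, each $\Upsilon_q$ is one orbit of $B_u(O_q)$.

Choose normal subgroups $U=U_0\supset\dots\supset U_s=1$ of $B$ with $U_j/U_{j+1}\cong\GG_a$ and $[B_u,U_j]\subset U_{j+1}$. Let $\Upsilon_{q,j}$ be the image of $\Upsilon_q$ in $(U/U_j)(F_q)$. We claim that the fibers of $\Upsilon_{q,j+1}\to\Upsilon_{q,j}$ are the orbits of a fractional ideal $t_q^{-d}O_q\subset\GG_a(F_q)$ with $d\geq0$, where $t_q$ is a uniformizer.

Indeed, let $S\subset B_u\otimes F_q$ be the stabilizer of a point of $\Upsilon_{q,j}$. The fiber over this point is an orbit of $S(F_q)\cap B_u(O_q)$. The action of $B_u$ on $U/U_{j+1}$ commutes with $\GG_a$, so $S$ acts on the fiber through a homomorphism $S\to\GG_a$ defined over $F_q$. In exponential coordinates this homomorphism is linear, and $S(F_q)\cap B_u(O_q)$ is a finitely generated $O_q$-module. Its image is thus a fractional ideal, which contains $O_q$ because $S\supset U_j$. By transitivity the ideal does not depend on the point. This proves the claim.

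We have $d=0$ away from the divisors $x_D$. For $q\in x_D$, the second part of Lemma \ref{lem:arc} shows that $d=d_{D,j}$ depends only on $D$ and $j$.

Let $Y_j$ be the set of pairs $(z,\bar u)$, where $\bar u\in(U/U_j)(\CC(t))$ lies in $\Upsilon_{q,j}$ for all $q$. Take such a pair, and any rational lift of $\bar u$ to $U/U_{j+1}$. The lifts that belong to $Y_{j+1}$ differ from this one by the functions $w\in\CC(t)$ with prescribed classes in the groups $F_q/t_q^{-d}O_q$. Almost all of these classes are zero. The line bundle $\cO(\sum_Dd_{D,j}x_D)$ on $\PP^1$ has no $H^1$. Hence such $w$ exist, and they form a torsor under
\begin{equation}\label{eq:fiber}
H^0\bigl(\PP^1,\cO(\textstyle\sum_Dd_{D,j}x_D)\bigr).
\end{equation}
These spaces form a $\PGL_2$-equivariant vector bundle on $Z$ of constant positive rank.

In particular all the maps in $Y=Y_s\to\dots\to Y_0=Z$ are surjective. The exponential coordinates of $U$ are rational functions on $X$, so those of $u$ have poles of bounded order. Thus $Y_j$, being the image of $Y$, is a constructible subset of an equivariant vector bundle over $Z$. The bundle \eqref{eq:fiber} acts on $Y_{j+1}$ by translations, simply transitively on the fibers over $Y_j$. It follows that each step induces a bijection on the components of maximal dimension. As the characteristic is zero, it is a torsor over a dense open subset of each of them. Both $Y$ and $Z$ have pure dimension, which gives the first two assertions.

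If $P=B$, then $S=U_j$ and all $d_{D,j}$ vanish. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(1)]
The conditions hold for maps in $\cY$, so they are necessary. Conversely, they imply \eqref{eq:balance} because $\beta\cdot\operatorname{div}f_\chi=0$. Then $\cZ$ is non-empty, and Proposition \ref{prop:structure} provides a map with the given $k_D$ and $c_i$. Its class is $\beta$.
\end{proof}

\section{Irreducibility and rationality}\label{sec:rational}

\subsection{The irreducibility}\label{ss:components}

Suppose that $k_\alpha>0$ for a root $\alpha$ of type (a$'$), and let $\gamma$ be an adjacent root of type (a) or (a$'$). Pair \eqref{eq:balance} with $\sigma_\gamma$. The term of $D_\alpha$ is negative, so by Proposition \ref{prop:luna} some color moved by $\gamma$ has positive degree. Hence $k_\alpha>0$ for all roots of an active block, and $k_{E^+}+k_{E^-}>0$ if the block is also anchored.

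\begin{proof}[Proof of Theorem \ref{thm:fixed}(2)]
The components are disjoint by normality. By Proposition \ref{prop:structure}, it suffices to count the components of the dense open subset of $Z$ where all special points lie in $\AA^1$. The polar parts of type (b) are free parameters in $\GG_m$, and we omit them. Write $a=\lambda\prod_q(t-q)^{v_q}$ with $\lambda=a(\infty)\in A$. For $\alpha$ of type (a$'$), put
\[
h_\alpha(t)=\prod_{q\notin x_{D_\alpha}}(t-q)^{-\la v_q,2\alpha\ra}.
\]
For $x\in x_{D_\alpha}$ with polar part $r_x/(t-x)$, put $s_x=r_x\prod(x-x')$, where $x'$ runs over the other points of $x_{D_\alpha}$. Then \eqref{eq:compatible} reads
\begin{equation}\label{eq:roots}
s_x^2=f_{-2\alpha}(\lambda)\,h_\alpha(x).
\end{equation}
Let $Z^1$ be the locus $\lambda=1$. The substitution $\lambda=\mu^2$ identifies our space with $(A\times Z^1)/A[2]$. Here $v\in N/2N=A[2]$ multiplies $s_x$ by $(-1)^{\la v,2\alpha\ra}$. So we must show that the $N$-set of components of $Z^1$ is $\prod\Omega_I$.

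First order the points of each $x_D$. Then $Z^1$ is obtained from a configuration space by extracting square roots of the units $h_\alpha(x)$. Call a vector $(\epsilon_x)$ over $\ZZ/2$ a \emph{relation} if $\prod h_\alpha(x)^{\epsilon_x}$ is a square. By Kummer theory, the components correspond to the choices of the signs
\[
\prod s_x^{\epsilon_x}\Big/\sqrt{\textstyle\prod h_\alpha(x)^{\epsilon_x}}
\]
for $\epsilon$ in a basis of the relations. A vector is a relation exactly when each difference of two special points occurs with even exponent. For $x\in x_{D_\alpha}$, this gives the following conditions modulo $2$.
\begin{enumerate}
\item[(i)] $\epsilon_x\la\gamma^\vee,\alpha\ra+\epsilon_{x'}\la\alpha^\vee,\gamma\ra=0$ for $x'\in x_{D_\gamma}$, where $\gamma\neq\alpha$ has type (a$'$).
\item[(ii)] $\epsilon_x\la v_q,2\alpha\ra=0$ if $q$ is a marking or lies on a color of type (a).
\end{enumerate}
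Colors of type (b) pair evenly with $2\alpha$ and give no condition.

Across a simple or triple bond, (i) says that $\epsilon_x=\epsilon_{x'}$. Across a double bond it says that $\epsilon$ vanishes at the short root. So on an active block, $\epsilon$ vanishes outside the core, and is constant on the points of the core if $|I^\natural|\geq2$. By Lemma \ref{lem:anchor}, an anchored block equals its core. Hence (ii) forces $\epsilon=0$ on every block that is not even, and imposes nothing further on an even block.

An even block with $I^\natural=\{\alpha\}$ thus contributes one sign for each point of $x_{D_\alpha}$. In this case $h_\alpha$ is the square of a monic polynomial, and the symmetric group just permutes the signs. On forgetting the order, we retain the number of minus signs, an element of $\Omega_I$. An even block with $|I^\natural|\geq2$ contributes a single sign. Its square root can be taken to be a constant times a product of resultants between different colors or markings, so this sign does not depend on the order. In both cases $N$ acts as stated.
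\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $\chi\in\Lambda$ is non-negative on $\cV$ and on all $\rho(D)$, then $f_\chi$ is regular on $X$, so $\chi=0$. Hence
\begin{equation}\label{eq:span}
\cV+\sum_D\QQ_{\geq0}\,\rho(D)=N_\QQ.
\end{equation}
Let $I$ be a block that is not anchored, and $\alpha\in I^\natural$. Apply \eqref{eq:span} to $-\rho(D_\alpha)$, clear denominators and multiply by two. We get a solution of \eqref{eq:balance} with $n=1$, $c_1\in2N$, all $k_D$ even, and $k_\alpha\geq2$. Then $I$ is even, and $N$ has at least two orbits on $\Omega_I$.
\end{proof}

\subsection{The rationality without active blocks}

We write $\CC(\cX)$ for the field of rational functions of an integral stack. We use three known results.
\begin{enumerate}
\item[(R1)] If a group $S$ acts on a field $K(y)$, with $y$ transcendental, and preserves $K$ and $K[y]$, then $K(y)^S$ is purely transcendental over $K^S$, possibly of degree zero \cite{Miyata}.
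\item[(R2)] If $k_i\geq1$ and $\sum k_i\geq3$, then $\CC(\prod\Sym^{k_i}\PP^1)^{\PGL_2}$ is rational. This is due to Bogomolov and Katsylo \cite{Bog,Ka}; see \cite[Section 4]{KP}.
\item[(R3)] $\overline M_{0,0}(\PP^1,k)$ is rational \cite[Theorem 3]{KP}.
\end{enumerate}

Say that $\cX$ is \emph{of solvable type} if it has a dense open substack $[W/S]$, with $W$ a variety and $S$ a connected solvable linear group. This holds if the generic stabilizer is trivial. It also holds if the generic stabilizer acts faithfully on some line bundle, since the associated $\GG_m$-torsor is then generically a variety.

\begin{lemma}\label{lem:tower}
Let $\cX'\to\cX$ be a tower, with $\cX$ of solvable type. Then $\cX'$ is of solvable type, and $\CC(\cX')$ is purely transcendental over $\CC(\cX)$.
\end{lemma}

\begin{proof}
It suffices to treat one affine bundle $[W'/S]\to[W/S]$. By Sumihiro's theorem and the Lie--Kolchin theorem, $W$ has a dense $S$-stable affine open subset. On it, every non-zero equivariant vector bundle has a non-zero section that is an $S$-eigenvector. By induction, every equivariant vector bundle has a complete invariant flag over a dense open set. Apply this to the fiberwise affine functions modulo constants. We get $\CC(W')=\CC(W)(y_1,\dots,y_e)$, where $S$ maps $y_i$ to an affine combination of $y_1,\dots,y_i$ over $\CC(W)$. Now apply (R1) $e$ times.
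\end{proof}

\begin{proposition}\label{prop:rational1}
If $\fM_\Gamma(X)\neq\emptyset$ and no block is active, then $\fM_\Gamma(X)$ is rational.
\end{proposition}

\begin{proof}
Now $\cZ\to\cB$ is a tower, hence so is $\cY\to\cB$. We distinguish three cases, and use Lemma \ref{lem:tower} in each.

Suppose that $n\geq1$, or that some $k_D=1$. Then the curve has a distinguished point. The stack of one-pointed smooth rational curves is $[\mathrm{pt}/\Aff]$, where $\Aff$ is the group of affine transformations of the line. The effective divisors of given degree that avoid the point form an affine space. So $\cY$ is a tower over $[\mathrm{pt}/\Aff]$, and is rational.

Suppose that $n=0$, that no $k_D$ equals $1$, and that at least two are positive. If $\sum k_D\geq5$, the generic stabilizer of $\cB$ is trivial. Otherwise the positive degrees are $(2,2)$. The generic stabilizer then has order two and exchanges the points of each pair, so it acts faithfully on $\det H^0(\cO_{x_D})$. In both situations $\cB$ is of solvable type, and $\CC(\cB)$ is rational by (R2).

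Finally, suppose that $n=0$ and that a single color $D$ has positive degree $k\geq2$. By \eqref{eq:balance} we have $\rho(D)=0$, so $D$ has type (b). Thus $\cZ=A\times\cZ_0$, where $\cZ_0$ classifies the triples $(C,x_D,r_D)$. For $k\geq3$, the stabilizer of $x_D$ is finite and permutes its points faithfully, so a general $r_D$ has trivial stabilizer. For $k=2$, the stabilizer of a triple has order two and exchanges the two points. So $\cZ_0$ is of solvable type, and $\CC(\cY)=\CC(\cZ_0)(t_1,\dots,t_e)$ with $e\geq\dim U\geq1$. The stack $\cZ_0$ depends only on $k$. For the target $\PP^1$ we have $e=1$, so $\CC(\cZ_0)(t_1)$ is rational by (R3).
\end{proof}

\subsection{The rationality with anchored blocks}\label{ss:anchored}

Let $I$ be an active anchored block, with $J$, $m$ and $E^\pm$ as in Lemma \ref{lem:anchor}. Put $\sigma_j=\sigma_{\alpha_j}$ and $\Lambda_J=\bigoplus_j\ZZ\sigma_j$, and let $A_J$ be the corresponding quotient of $A$. The \emph{colors of $J$} are $D_{\alpha_1},\dots,D_{\alpha_{m-1}},E^+,E^-$.

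The pairings of the first $m$ of these colors with the $\sigma_j$ form the tridiagonal matrix with diagonal $(2,\dots,2,1)$ and off-diagonal entries $-1$. Its determinant is $1$. The colors of $J$ pair to zero with $\Lambda_{J'}$ for $J'\neq J$. Therefore
\begin{equation}\label{eq:split}
\Lambda=\Lambda'\oplus\bigoplus_J\Lambda_J,\qquad A=A'\times\prod_JA_J,
\end{equation}
where $J$ runs over the active anchored blocks, and $\Lambda'$ is the annihilator of their first $m$ colors. By Lemma \ref{lem:anchor}, $\Lambda'$ contains $2\alpha$ for every root $\alpha$ of the remaining blocks.

Call a special point \emph{outer} if it lies neither on a color of type (a$'$) nor on a color of one of these $J$. Let $\cB_0$ be the analogue of $\cB$ that records only the outer points. Let $\cZ_J\to\cB_0$ classify the divisors $x_D$ for the colors of $J$, the projection of $a$ to $A_J$, and the polar parts along these divisors. Recall that a bundle on $\PP^1$ is \emph{balanced} if the degrees of its summands differ by at most one.

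\begin{lemma}\label{lem:lagrangian}
Let $\cB_1\to\cB_0$ be a smooth morphism from an integral stack. Suppose that over a dense open substack of $\cB_1$ the curve carries a fiberwise balanced bundle $\cR$ of rank $m$ and degree $k_{E^-}$, with a complete flag of subbundles $\cR_j$. Then some stack $\cT_J$ is both a tower over $\cB_1$ and a tower of relative dimension $m^2$ over $\cZ_J\times_{\cB_0}\cB_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a model.} Let $(V,\omega)$ be a symplectic space of dimension $2m$. The symmetric space $\Sp(V)/\GL_m$ consists of the ordered pairs of transversal Lagrangians. Let $X_m$ be its wonderful compactification. For this space $P=B$, the weight lattice is $\bigoplus2\ZZ\varepsilon_j$, and the spherical roots are $\sigma_j=2(\varepsilon_j-\varepsilon_{j+1})$ for $j<m$ and $\sigma_m=2\varepsilon_m$; see \cite[Section 26]{Timashev}. There are $m-1$ colors of type (a$'$), and two colors $E^\pm$ pulled back from the Schubert divisor of the Lagrangian Grassmannian. By symmetry, $\rho(E^\pm)=\frac12\alpha_m^\vee$. All pairings therefore agree with those of the colors of $J$ on $\Lambda_J$.

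Regard each outer point $q$ as a marking with contact order $v_q|_{\Lambda_J}$. This vector lies in the valuation cone of $X_m$ by Proposition \ref{prop:luna}. Up to permutations of markings, $\cZ_J$ is then the stack $\cZ$ of $X_m$. Let $\cW\to\cB_1$ be the stack of non-degenerate maps to $X_m$ with these data, and let $U_m\subset\Sp(V)$ be the maximal unipotent subgroup. By Proposition \ref{prop:structure}, $\cW$ is non-empty, and $[\cW/U_m]$ is birational to $\cZ_J\times_{\cB_0}\cB_1$.

\emph{Step 2: the contact orders.} A non-degenerate map is a pair of generically transversal Lagrangian subbundles $\cL_\pm\subset V\otimes\cO_C$. Their degrees are $-k_{E^\pm}$, and \eqref{eq:balance} determines the other $k_D$. Let $\nu_1\geq\dots\geq\nu_m\geq0$ be the exponents of the elementary divisors of $\cL_+\to\cL_-^\vee$ at a point. We claim that the contact order $c$ there is given by $\la c,2\varepsilon_j\ra=-\nu_j$.

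Symmetric matrices over $O$ can be diagonalized. So, up to $\Sp(V)(O)$, the two bundles are spanned by the vectors $e_j$ and by the vectors $e_j+t^{\nu_j}e_j'$, for a symplectic basis $e_j,e_j'$. Let $\theta$ act by $\pm1$ on $\cL_\pm$. The symmetric form $\omega(\theta\,\cdot,\cdot)$ has Gram matrix $\left(\begin{smallmatrix}0&1\\1&-2t^{-\nu_j}\end{smallmatrix}\right)$ on $e_j,e_j'$. The translates of $f_{2(\varepsilon_1+\dots+\varepsilon_j)}$ are its Gram determinants on isotropic $j$-planes. Their minimal order is $-(\nu_1+\dots+\nu_j)$, which proves the claim. The contact orders thus prescribe divisors $N_j=\sum_q\nu_j(q)q$, with $N_1\geq\dots\geq N_m\geq0$ and $\sum\deg N_j=k_{E^+}+k_{E^-}$.

\emph{Step 3: a second description of $\cW$.} Put $\cL'=\cL_-^\vee$ and $Q=\cL'/\cL_+$. The dual torsion sheaf is $Q^*=\cL_+^\vee/\cL_-$. The bundle $\cE=V\otimes\cO_C$ is a self-dual lattice between $\cL_+\oplus\cL_-$ and $\cL'\oplus\cL_+^\vee$ in which $\cL_\pm$ are saturated. Such lattices correspond to the Lagrangian subsheaves of $Q\oplus Q^*$ that meet both summands trivially, that is, to the graphs of symmetric isomorphisms $Q\to Q^*$. A point of $\cW$ over $\cB_1$ therefore consists of
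\begin{enumerate}
\item[(i)] a vector bundle $\cL'$ of rank $m$ and degree $k_{E^-}$;
\item[(ii)] a subsheaf $\cL_+\subset\cL'$ with quotient $Q\cong\bigoplus\cO_{N_j}$;
\item[(iii)] a symmetric isomorphism $Q\to Q^*$, subject to the open condition that the resulting bundle $\cE$ be trivial;
\item[(iv)] a symplectic isomorphism $H^0(\cE)\cong V$.
\end{enumerate}
Each choice is smooth, with irreducible or empty fibers, over the preceding ones. Hence $\cW$ is irreducible, and $\cL'$ is balanced at its general point.

Let $\cT_J$ classify a point of $[\cW/U_m]$ together with an isomorphism $\cR\cong\cL'$. Over the balanced locus it is open in the vector bundle $\Hom(\cR,\cL')$, which has rank $m^2$. Over $\cB_1$, it is given by (ii), (iii) and (iv) modulo $U_m$, with $\cL'=\cR$. We check that each of these is a tower.

At each point $q$, the choices in (ii) form one orbit of $\GL_m(O_q)$. The lattices with a basis $t_q^{\nu_j}e_j$, for some basis $e_j$ of $\cR$ adapted to the flag, form a dense open subset of it. On this subset we choose the sheaves $\cL_+\cap\cR_j$ in turn. Put $Q_{j-1}=\cR_{j-1}/(\cL_+\cap\cR_{j-1})$. The $j$-th choice is a torsor under the image of
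\[
\Hom(\cR_j/\cR_{j-1},Q_{j-1})\to\Hom\bigl((\cR_j/\cR_{j-1})(-N_j),Q_{j-1}\bigr),
\]
which has constant rank. The choice (iii) is open in a vector bundle. Finally, (iv) modulo $U_m$ is the successive choice of non-zero vectors $w_1\in H^0(\cE)$, $w_2\in w_1^\perp/w_1$, and so on up to $w_m$.
\end{proof}

The lemma costs $m^2$ extra variables. We now recover them from the fibers of $\Phi$.

\begin{proof}[Proof of Theorems \ref{thm:fixed}(3) and \ref{thm:main}(1)]
No block is even, so $\cY$ and $\cZ$ are irreducible. By Proposition \ref{prop:rational1}, we may assume that some block is active. Let $\cZ'$ be the open part of the fiber product of the $\cZ_J$ over $\cB_0$ where all points are distinct. By \eqref{eq:split}, the map $\cZ\to\cZ'$ consists of an $A'$-torsor and the choice of the polar parts of type (b). So it is a tower.

For each $J$ we have $\sum\deg N_j=k_{E^+}+k_{E^-}>0$, so some outer point $q$ has $\la v_q,\sigma_j\ra<0$ for some $j$. A point of $\cZ'$ thus carries at least three non-empty labelled sets of points: $x_{D_{\alpha_1}}$, one of $x_{E^\pm}$, and the outer points. A general such configuration has no automorphisms, so $\cZ'$ is generically a variety. Hence
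\begin{equation}\label{eq:spare}
\CC(\cY)=\CC(\cZ')(t_1,\dots,t_e),\qquad e\geq\dim U.
\end{equation}
Put $b=\sum_J|J|^2$. The positive roots spanned by the diagrams $J$ are roots of $U$, so $\dim U\geq b$.

Suppose that $n\geq1$. Apply Lemma \ref{lem:lagrangian} with $\cB_1=\cB_0$, taking for $\cR$ a sum of powers of $\cO(p_1)$. The fiber product of the $\cT_J$ is a tower over $\cB_0$, hence over $[\mathrm{pt}/\Aff]$. Its function field $\CC(\cZ')(t_1,\dots,t_b)$ is therefore rational, and so is \eqref{eq:spare}.

Suppose that $n=0$. We first show that $\dim U\geq b+3$. The point $q$ above lies on a color moved by some root $\gamma\notin J$. We have $\la\gamma^\vee,\sigma_j\ra<0$. This is clear if $\gamma$ has type (b). If it has type (a), its second color is not moved by $\alpha_j$, by Lemma \ref{lem:anchor}, and so pairs non-positively with $\sigma_j$. Thus $\gamma$ is adjacent to $J$. The sums along the paths from $\gamma$ to the vertices of $J\cup\{\gamma\}$ give at least three further roots of $U$.

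It now suffices to find $\cB_1\to\cB_0$ with the following properties: it is generically a rational variety, it carries the bundles $\cR$, and $\cZ'\times_{\cB_0}\cB_1$ is birational to $\cZ'\times\AA^3$. Lemma \ref{lem:lagrangian} then shows that $\CC(\cZ')(t_1,\dots,t_{b+3})$ is rational.

If $k_{E^-}$ is odd for some $J$, let $\cB_1$ classify three additional points of the curve. It is open in a product of projective spaces, and its curve is $\PP^1$. The generic curve over $\cZ'$ has a divisor of odd degree, so it is also $\PP^1$. All three properties follow.

If all $k_{E^-}$ are even, let $\cB_1$ be the vector bundle $H^0(T_C)$ over $\cB_0$. A general vector field has stabilizer $\GG_m$, which acts generically freely on the divisors of any positive degree. So $\cB_1$ is generically a variety. It is rational by (R1) and (R2), because $\PP H^0(T_C)=\Sym^2C$. The generic curve carries $T_C$ and the bundle of $1$-jets of $T_C$, which are geometrically $\cO(2)$ and $\cO(1)^{\oplus2}$. In a balanced bundle of even degree, the odd summand has even multiplicity. So $\cR$ can be built from twists of the jet bundle and powers of $T_C$. Like any bundle on a smooth curve over a field, it has a complete flag.
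\end{proof}

\section{Unirationality}\label{sec:unirational}

\subsection{Blocks that are not symplectic}\label{ss:unirational}

Let $\Theta$ be the variety of ordered configurations of the outer points in $\AA^1$. Let $I$ be an active block that is not anchored. Let $Z^1_I\to\Theta$ classify the divisors $x_{D_\alpha}\subset\AA^1$ for $\alpha\in I$, together with the square roots $s_x^2=h_\alpha(x)$. By Lemma \ref{lem:anchor}, these equations involve no other special points.

We need a theorem of Colliot-Th\'el\`ene \cite{CT}: a homogeneous space of a connected semisimple group over $\CC(t)$ satisfies strong approximation away from $\infty$. That is, its rational points are dense in its adelic points over the places of $\AA^1$.

\begin{lemma}\label{lem:loop}
If $I$ is not symplectic, then every component of $Z^1_I$ is dominated by a rational map over $\Theta$ from some $\Theta\times\AA^s$.
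\end{lemma}

\begin{proof}
In this proof, $G$ is the adjoint group with diagram $I$, and $K$ is the fixed group of an involution that inverts $T$. We let $X$ be the wonderful compactification of $G/K$. Then $P=B$, $A=T/T[2]$, $\Lambda=\bigoplus_{\alpha\in I}2\ZZ\alpha$, and all simple roots have type (a$'$) \cite[Section 26]{Timashev}. The group $T[2]$ meets every component of $K$ \cite[Proposition 1]{KR}. The Lie algebra $\mathfrak k$ is semisimple, because a split real form is Hermitian only in type $C_r$.

Regard the outer points as markings, with the restrictions of the $v_q$ as contact orders. By Proposition \ref{prop:structure}, the variety $W$ of maps $f\in Y$ with markings in $\AA^1$ and $f(\infty)=x_0$ maps bijectively onto $Z^1_I$. Fix a general point $f$ of a component of $W$, lying over $p\in\Theta$. Put $a_p=\prod_q(t-q)^{v_q}$, the product being over the outer points.

We first show that $f=g\,a_p$ for some $g\in G(\CC[t])$. The variety $\{g\in G\mid g\,a_p=f\}$ over $\CC(t)$ is a torsor under a form of $K$ that contains $T[2]$. For every $q\in\AA^1$ it has a point in $G(O_q)$, since $f$ and $a_p$ have the same contact order at $q$. Its scheme of components is a torsor under a constant quotient of $T[2]$. This torsor is unramified on $\AA^1$, hence trivial. Any component is then a torsor under a connected semisimple group. Translation by $T[2]$ shows that it has points in all the $G(O_q)$. Strong approximation gives $g$.

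For $p'\in\Theta$, the element $a_p/a_{p'}\in A(O_\infty)$ has value $1$ at $\infty$. It lifts uniquely to an element $\tau_{p'}\in T(O_\infty)$ with value $1$, whose coefficients are polynomial in $p'$. Write $f=g_0x_0$ with $g_0\in G(O_\infty)$. Given nilpotent elements $\eta_1,\dots,\eta_s\in\mathfrak k$ and integers $d_j\geq0$, put
\[
\kappa_w=g_0\prod_j\exp(w_jt^{d_j}\eta_j)\,g_0^{-1}\in G(F_\infty),\qquad w\in\AA^s.
\]
This loop fixes $f$. The loop $\kappa_wg\tau_{p'}g^{-1}$ equals $1$ at $(p',w)=(p,0)$. The big cell of the loop group is open, so in a Zariski neighborhood of $(p,0)$ there is an algebraic factorization
\[
\kappa_wg\tau_{p'}g^{-1}=g_+^{-1}g_-,\qquad g_-\in G(\CC[t]),\quad g_+\in G(O_\infty),\quad g_+(\infty)=1.
\]
The map $g_-g\,a_{p'}$ has the required contact orders at the points of $p'$, and sends the rest of $\AA^1$ to $G/K$. Near $\infty$ it equals $g_+f$. We obtain a rational map $\Theta\times\AA^s\dashrightarrow W$ over $\Theta$ that sends $(p,0)$ to $f$.

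It remains to choose the $\eta_j$ and $d_j$ so that the derivatives in $w$ span the vertical tangent space $H^0(f^*T_X(-\infty))$. Since $\mathfrak g$ generates $T_X$, an element of this space lifts to $\xi_-\in\mathfrak g[t]$ on $\AA^1$, and to $\xi_+\in t^{-1}\mathfrak g\otimes O_\infty$ at $\infty$. The difference $\xi_--\xi_+$ lies in $\operatorname{Ad}(g_0)(\mathfrak k\otimes F_\infty)$. Nilpotent elements span $\mathfrak k$. So, after changing the lift $\xi_+$, the difference is a finite sum of terms $\operatorname{Ad}(g_0)(t^d\eta)$ with $\eta$ nilpotent and $d\geq0$. The derivative in the direction of this sum is the given element. We collect these terms for a basis of the tangent space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(4)]
By Proposition \ref{prop:structure}, it suffices to treat the components of $Z$. Order the outer points, and pull back along the squaring map of the factor $A'$ in \eqref{eq:split}. By \eqref{eq:roots}, the resulting finite cover is birational to the product of a torus with the fiber product over $\Theta$ of the spaces $Z^1_I$ and $\cZ_J\times_{\cB_0}\Theta$. By Lemmas \ref{lem:loop} and \ref{lem:lagrangian}, each component of the generic fiber of each factor is unirational over $\CC(\Theta)$, and in particular geometrically irreducible. The same then holds for the product. Since $\Theta$ is rational, this finishes the proof.
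\end{proof}

\subsection{Symplectic blocks}

Let $m=2g+2$. Normalize three of the points on $M_{0,m}$, and let $\cC\to M_{0,m}$ be the resulting family of hyperelliptic curves branched at $p_1,\dots,p_m$. Let $\cK_m\to M_{0,m}$ be the quotient of its relative Jacobian by $\pm1$.

\begin{lemma}\label{lem:kummer}
If $m\geq10$, then $\cK_m$ is not uniruled.
\end{lemma}

\begin{proof}
We construct a regular pluricanonical form. Put $e=\frac{m-10}{4(m-1)}\geq0$. On configurations $(p_1,\dots,p_m,z_1,\dots,z_g)$, consider the multivalued form
\[
\prod_{i<i'}(p_i-p_{i'})^e\prod_{j<j'}(z_j-z_{j'})\prod_{i,j}(z_j-p_i)^{-1/2}\,dp_1\cdots dp_m\,dz_1\cdots dz_g.
\]
The exponents that involve any one point add up to $-2$, so the form is $\PGL_2$-invariant. Dividing by the invariant volume form, we get a multivalued top form $\vartheta$ on $M_{0,m+g}$. Fix an even $l>0$ with $le\in\ZZ$, so that $\vartheta^l$ is single valued.

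The variety $\cC^g$, a fiber power over $M_{0,m}$, is generically finite over both $M_{0,m+g}$ and $\cK_m$. With coordinates $(z_j,y_j)$ on it, the invariant $g$-form of the Jacobian pulls back to $\prod_{j<j'}(z_j-z_{j'})\prod dz_j/y_j$. The quotient by $\pm1$ is \'etale in codimension one. Hence $\vartheta^l$ descends to a nowhere vanishing $l$-canonical form on the smooth locus of $\cK_m$.

For a normalized divisorial valuation $v$, put $\ld(v)=1+\operatorname{ord}_v(\vartheta^l)/l$, and extend $\ld$ homogeneously to the multiples of $v$. By the ramification formula, $\ld$ does not change when a valuation is extended to a finite field extension. We must show that $\ld(v)\geq1$ for all normalized divisorial valuations $v$ of $\CC(\cK_m)$. If $v$ has a center on $\cK_m$, this holds because the singularities $\CC^g/\pm1$ are canonical. Otherwise $v(\partial)\geq1$, where $\partial$ is the boundary divisor of $\overline M_{0,m}$.

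Consider a boundary divisor $\delta$ of $\overline M_{0,m+g}$ along which $a$ of the $p_i$ and $b$ of the $z_j$ collide. Passing to the complementary set, we may assume that $a\leq m/2$. Scaling the colliding points gives
\[
\ld(\delta)=(a+b-1)+e\binom a2+\binom b2-\frac{ab}2=a-1+e\binom a2+\frac{b(b+1-a)}2.
\]
Since $a+b\geq2$, this is positive for $a\leq1$. It is at least $1$ for $a=2$. For $a\geq3$ we use $b(b+1-a)\geq-(a-1)^2/4$ and obtain
\[
\ld(\delta)\geq\frac98\,(a-1)\,\frac{m-1-a}{m-1}\geq\frac{a-1}2\geq1.
\]
The pull-back of $\partial$ is the sum of the $\delta$ with $a\geq2$. So $\vartheta^l$ is a logarithmic pluricanonical form on $\overline M_{0,m+g}$, and as such it vanishes along $l\partial$. Logarithmic forms on a normal crossings pair remain logarithmic on higher models. Hence $\ld(w)\geq w(\partial)$ for all divisorial valuations $w$ of $\CC(M_{0,m+g})$. Extend $v$ to $\cC^g$ and restrict it to $M_{0,m+g}$. We get $\ld(v)\geq v(\partial)\geq1$.
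\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(5)]
Every color pairs evenly with $2\alpha$. For type (b) this is clear. For type (a) it holds because $I$ is not anchored, and for type (a$'$) because $\alpha$ is the long root of a diagram $C_r$. So at a point of $\cZ$, the double cover $\widetilde C\to C$ defined by the square root of $f_{-2\alpha}\circ a$ is branched exactly at the markings with $\la c_i,2\alpha\ra$ odd. Let these be $p_1,\dots,p_m$, with $m=2g+2\geq10$. Pairing \eqref{eq:balance} with $2\alpha$ gives $2k_\alpha\geq m$.

The section $r_{D_\alpha}$ selects a branch of the square root at each point of $x_{D_\alpha}$. It thus lifts $x_{D_\alpha}$ to a divisor $\xi$ of degree $k_\alpha$ on $\widetilde C$. The hyperelliptic involution acts by $-1$ on the Jacobian, so the class of $\xi-k_\alpha p_1$ defines a morphism $\cZ\to\cK_m$. Every component of $\cZ$ dominates $\cB$. For general markings, $\xi$ therefore moves in a family of dimension $k_\alpha$, which is dense in $\Sym^{k_\alpha}\widetilde C$. As $k_\alpha>g$, every component dominates $\cK_m$. We conclude by Proposition \ref{prop:structure} and Lemma \ref{lem:kummer}.
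\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
One direction is Theorem \ref{thm:fixed}(4). For the other, let $I$ be symplectic and not anchored, with $I^\natural=\{\alpha\}$. The cone $\cV$ has full dimension and $\alpha\notin\Lambda$, so $\la c,2\alpha\ra$ is odd for some $c\in\cV\cap N$. By \eqref{eq:span}, there is an integral relation $jc+c'+\sum k_D\rho(D)=0$ with $j\geq10$, $c'\in\cV\cap N$ and $k_D\geq0$. Take $j$ markings of contact order $c$ and one of contact order $c'$, and apply Theorem \ref{thm:fixed}(5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conic}]
Here $X$ is the plane of binary quadratic forms, and $\Lambda=\ZZ\cdot2\alpha$. The only color is a tangent line of the conic. It has type (a$'$), and $k_\alpha=d$. The contact multiplicity at $p_i$ is $-\la c_i,2\alpha\ra$. Theorem \ref{thm:fixed} gives everything except the unirationality for $m\leq8$, and it suffices to prove this for the components of $Z$.

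Let $p_1,\dots,p_m$ be the markings of odd order. After removing square factors from \eqref{eq:roots}, the space $Z$ birationally classifies the markings, a scalar $\lambda$, and an effective divisor of degree $d$ on the curve $s^2=\lambda\prod_{i\leq m}(t-p_i)$. If $m=0$, the substitution $\lambda=\mu^2$ parametrizes every component.

If $2\leq m\leq8$, the curve has a rational point, and its genus satisfies $g\leq3$ and $g<d$. Its $d$-th symmetric power is then birational to the product of the $g$-th with $\PP^{d-g}$. So it suffices to parametrize such curves together with three points. Move the $t$-coordinates of these points to $0,1,\infty$. The substitution $\lambda=\mu^2$, $p_i=\bigl(2w_i/(1+w_i^2)\bigr)^2$ makes $\lambda$, $p_i$ and $1-p_i$ squares, and gives the required parametrization.
\end{proof}

\end{document}
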